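\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed,noline,linesnumbered,noend]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}

\title{Universal Streaming by Sampling and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can one small summary of a sliding window estimate $\sum_i G(m_i)$, where the $m_i$ are the frequencies, for a function $G$ that is revealed only afterwards? Braverman, Ostrovsky and Roytman gave such a summary for a broad class of monotone functions, using linear sketches, smooth histograms, heavy hitters and recursive sketches. We give a short proof of their theorem that needs none of these tools and no hash functions. The algorithm samples positions, counts the later occurrences of each sampled element, and keeps the newest few counters of each order of magnitude. The analysis is one double counting argument and the Chernoff bound, and it succeeds for all functions simultaneously. We also show that the smoothness hypothesis in the original statement needs a correction. We prove the theorem under the hypothesis that the original proof uses, and for every function in the printed class that has any small-space algorithm at all.
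\end{abstract}

\section{Introduction}

A streaming algorithm discards almost everything it reads, so it usually has to be told in advance which statistic matters. In the sliding window model~\cite{DGIM02} it faces a second difficulty: only recent elements count, and the algorithm must forget old elements that it never stored.

The statistics we consider go back to Alon, Matias and Szegedy~\cite{AMS99}. If element $i$ occurs $m_i$ times in the window, we wish to approximate $\sum_i G(m_i)$ for a non-decreasing function $G$. The choice $G(x)=x^p$ gives the frequency moment $F_p$. Braverman, Ostrovsky and Roytman~\cite{BOR14} asked for a \emph{universal} algorithm, which builds its summary without knowing $G$. Their main theorem provides one, in polylogarithmic space, for a class $\mathcal U(C)$ of functions that grow at most about quadratically and have no abrupt jumps.

Their proof has many layers. It reduces the sum to finding heavy elements~\cite{BO13a}, isolates a heavy element by hashing and by lemmas from~\cite{BO10}, and estimates its frequency from the second moment and a residual second moment. These moments in turn come from linear sketches~\cite{AMS99} placed inside smooth histograms~\cite{BO07}. In this paper we show that a single sampling rule can replace all of these layers.

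\subsection{Contributions and Techniques}

\begin{enumerate}[itemsep=0mm]
\item We give an elementary universal algorithm for timestamp-based windows (Theorem~\ref{thm:regular}), and derive the main theorem of~\cite{BOR14} from it (Theorem~\ref{thm:main}). The only outside fact used in analyzing the algorithm is the Chernoff bound. The algorithm compares elements only for equality, and one random event makes it correct for all admissible $G$ at once.

\item We correct the statement. The definition of $\mathcal U(C)$ controls $G$ near $x$ only to accuracy $1/\mathrm{polylog}(x)$, while the proof in~\cite{BOR14} invokes it at the accuracy of the algorithm, which may be much finer. Read literally, the theorem is false (Theorem~\ref{thm:counter}). We prove it with the hypothesis as it is used in~\cite{BOR14}, and show that every subclass of $\mathcal U(C)$ on which the statement is true is covered.
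\end{enumerate}

Our starting point is an idea from~\cite{AMS99}. Label each position with the number of times its element occurs from that position onward. An element of frequency $m$ receives each of the labels $1,\ldots,m$ once. Hence the number of positions with label $x$ is the number $n_x$ of elements of frequency at least $x$, and
\[
\sum_i G(m_i)=\sum_{x\ge1}\bigl(G(x)-G(x-1)\bigr)\,n_x .
\]
To estimate $n_x$, we sample positions and count those whose label is close to $x$.

The sample is too large to store, so some counters must be deleted. Our rule is to \emph{group the counters by order of magnitude, and keep only the newest ones in each group}. A counter can then be displaced only by newer counters. In particular, elements that arrived before the window cannot harm a counter inside it, and sliding windows need no further treatment.

It remains to bound the damage done by deletions. We show that an element of frequency $m$ creates only $O(\min\{m,x\}^2)$ competitors, in total, for the last $x$ occurrences of any given element (Lemma~\ref{lem:rivals}). This square matches the quadratic growth allowed to $G$.

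\subsection{Related Work}

The simplest other route to the theorem that we know combines later results. Braverman, Chestnut, Woodruff and Yang~\cite{BCWY16} use a quadratic growth condition, essentially our~\eqref{eq:growth}, to reduce the sum to CountSketch~\cite{CCF02} and recursive sketches~\cite{BO13a}. Braverman, Wei and Zhou~\cite{BWZ21} find heavy elements and their frequencies over sliding windows, and obtain a universal sketch for symmetric norms. This route still needs a linear sketch, a smooth histogram, and the subsampling of the universe introduced by Indyk and Woodruff~\cite{IW05}. For the special case of $F_p$, $1<p\le 2$, Feng, Swartworth and Woodruff~\cite{FSW25} give nearly tight space bounds. Our powers of the logarithm are far larger than theirs, and we do not try to optimize them.

The algorithm closest to ours is due to Jayaram, Woodruff and Zhou~\cite{JWZ24}, who find $L_2$-heavy elements in the unbounded model by sampling and counting. They group counters by age and keep the largest ones, and they estimate moments by subsampling the universe. Our rule exchanges the roles of age and size, and we estimate the sum directly from the counters. Earlier algorithms of this kind include sample-and-hold~\cite{EV02} and pick-and-drop sampling~\cite{BO13b}. The analysis of the latter, which treats $F_p$ for $p\ge3$, also charges lost samples to the competing elements.

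Keeping the newest samples at each of several sampling rates is the idea behind the randomized waves of Gibbons and Tirthapura~\cite{GT02}. Estimating how many elements have roughly a given frequency is central to~\cite{IW05}, and Chen, Indyk and Woodruff~\cite{CIW24} estimate symmetric functions from such counts. Chakraborty, Vinodchandran and Meel~\cite{CVM22} showed how to count distinct elements without hashing. Our lower bound is a variant of those in~\cite{DGIM02,BOR14}.

\subsection{Roadmap}

Section~\ref{sec:prob} gives the definitions and states the results. Section~\ref{sec:lb} explains, by a lower bound, why the smoothness hypothesis must be corrected. Section~\ref{sec:alg} presents and analyzes the algorithm, and Section~\ref{sec:univ} deduces universality. The analysis of the algorithm does not depend on Section~\ref{sec:lb}.

\section{Notation and Problem Definition}\label{sec:prob}

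We write $[n]=\{1,\ldots,n\}$, and $\log$ is to base $2$. A stream is a sequence of elements of $[n]$, any number of which may arrive in one time step. The \emph{window} consists of the elements that arrived in the last $\Delta$ steps, and it is promised never to hold more than $N\ge2$ elements. As usual, we assume that a timestamp fits in $O(\log(nN))$ bits. We let $m_i$ be the frequency of $i$ in the current window. Throughout, $G$ is non-decreasing, $G(0)=0$ and $G(1)>0$.

\begin{prob}[$G$-Sum]
Given $\epsilon\in(0,1]$, make one pass over the stream. For each window, with probability at least $0.7$, output a $(1\pm\epsilon)$-approximation of $\sum_{i=1}^nG(m_i)$.
\end{prob}

An algorithm is \emph{universal} for a class of functions if it solves this problem for every $G$ in the class, and receives $G$ only when it is queried. The next two definitions are from~\cite{BOR14}. All references to that paper are to its arXiv version.

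\begin{defn}[Local Jump]
For $\gamma>0$ and an integer $x\ge1$, let $\pi_\gamma(x)$ be the least $z\in[x]$ such that $G(x+z)>(1+\gamma)G(x)$ or $G(x-z)<(1-\gamma)G(x)$. If there is no such $z$, let $\pi_\gamma(x)=x$.
\end{defn}

\begin{defn}[Universal Tractability]
Fix $C\ge1$. We say $G\in\mathcal U(C)$ if for every $k$ there are $N_0,N_1$ such that, for all positive integers $x,y$ and all $\gamma$, writing $R=G(x)/G(y)$:
\begin{align}
R>N_0\ \text{ and }\ \gamma>1/\log^k(Rx)\quad&\Longrightarrow\quad(\pi_\gamma(x)/y)^2\ge R/\log^C(Rx),\label{eq:t1}\\
x\ge N_1\ \text{ and }\ \gamma>1/\log^k x\quad&\Longrightarrow\quad\pi_\gamma(x)\ge x/\log^C x.\label{eq:t2}
\end{align}
\end{defn}

\noindent (The original allows any exponents up to $C$ on the right. Raising them to $C$ loses no functions.) Our algorithm needs only two simple properties of $G$.

\begin{defn}[Regularity]
Let $L\ge1$ be an integer. We say $G$ is $(L,\epsilon)$-regular if for all integers $1\le y\le x\le N$:
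\begin{align}
G(x)&\le L\,(x/y)^2\,G(y),\label{eq:growth}\\
G(x-\lfloor x/L\rfloor)&\ge(1-\epsilon/2)\,G(x).\label{eq:smooth}
\end{align}
\end{defn}

\noindent For example, $x^p$ is $(\lceil4/\epsilon\rceil,\epsilon)$-regular for every $0<p\le2$.

\begin{thm}\label{thm:regular}
For all $L\ge1$, $\epsilon\in(0,1]$ and $\delta\in(0,1/2]$, there is a one-pass algorithm that stores $O\bigl((L/\epsilon)^5\log^7N\,\log(N/\delta)\bigr)$ records of $O(\log(nN))$ bits each and has the following guarantee. For each window, with probability at least $1-\delta$, it returns a $(1\pm\epsilon)$-approximation of $\sum_iG(m_i)$ for all $(L,\epsilon)$-regular $G$ simultaneously.
\end{thm}

Theorem~1 of~\cite{BOR14} asserts that, for all constants $C$ and $k$, there is a universal algorithm for $\mathcal U(C)$ with error $\epsilon=\Omega(1/\log^k(nN))$ and polylogarithmic space. Its proof applies the conclusion of~\eqref{eq:t2} with $\gamma$ at most the error of the algorithm, at every frequency $x\ge N_1$ (see Lemma~6 and Theorem~7 there). When $x$ is much smaller than $nN$, such a $\gamma$ need not satisfy the premise of~\eqref{eq:t2}. Condition~(a) below is a weak form of what that proof uses. As in~\cite{BOR14}, the guarantee for a given $G$ is asymptotic, since $N_0$ and $N_1$ depend on $G$.

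\begin{thm}[Universality]\label{thm:main}
Fix $C\ge1$ and $k\ge0$, and let $1/\log^k(nN)\le\epsilon\le1$. There is a one-pass algorithm, independent of $G$, that uses space polylogarithmic in $n$ and $N$ and has the following guarantee. Let $G\in\mathcal U(C)$, and let $nN$ be sufficiently large in terms of $G$, $C$ and $k$. When queried with $G$, the algorithm solves $G$-Sum with error $\epsilon$, provided that at least one of the following holds:
\begin{enumerate}[label=(\alph*),itemsep=0mm]
\item $\pi_{\epsilon/2}(x)\ge x/\log^C(nN)$ for all integers $x$ with $\log(nN)\le x\le N$;
\item $\epsilon\ge1/(\log\log(nN))^k$;
\item some algorithm, possibly designed for $G$, solves $G$-Sum with error $\epsilon/4$ in $\log^C(nN)$ bits.
\end{enumerate}
\end{thm}

By~(b), the printed statement holds for all of $\mathcal U(C)$ when $\epsilon$ is constant. By~(c), the correction gives up nothing that is true. Indeed, suppose the printed statement holds for a subclass of $\mathcal U(C)$. The algorithm it provides for error $\epsilon/4$ uses at most $\log^{C'}(nN)$ bits for some constant $C'\ge C$. Since $\mathcal U(C)\subseteq\mathcal U(C')$, Theorem~\ref{thm:main} with $C'$ covers that entire subclass.

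\section{A Lower Bound for Functions with Jumps}\label{sec:lb}

We show that~\eqref{eq:smooth} is necessary even when $G$ is known in advance. We use the lower bound for \textsc{Index}~\cite{KNR99}: if Alice holds $b\in\{0,1\}^L$, Bob holds $j\in[L]$, and one randomized message from Alice lets Bob output $b_j$ with probability at least $2/3$, then the message has $\Omega(L)$ bits.

\begin{lem}\label{lem:lb}
If~\eqref{eq:smooth} fails for some $x\le N$, then solving $G$-Sum with error $\epsilon/4$ requires $\Omega(L)$ bits.
\end{lem}

\begin{proof}
Let $z=\lfloor x/L\rfloor$ and $\Delta=2L$. The stream uses only the element $1$. For each $i\in[L]$, Alice inserts $z$ copies at time $2i-1+b_i$. She then sends the memory state to Bob. He advances the clock until exactly the times $1,\ldots,2j-1$ have expired, and inserts $x-(L-j+1)z\ge0$ copies. The window never holds more than $x$ elements. At the end it holds $x$ elements if $b_j=1$, and $x-z$ if $b_j=0$. Since $G(x-z)<(1-\epsilon/2)G(x)$, we have $(1+\epsilon/4)G(x-z)<(1-\epsilon/4)G(x)$. Thus the output determines $b_j$.
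\end{proof}

\begin{thm}\label{thm:counter}
Let $G(0)=0$ and $G(x)=2-2^{-\lfloor\sqrt{\log x}\rfloor}$ for $x\ge1$. Then $G\in\mathcal U(2)$, but $G$-Sum with error $1/\log(nN)$ cannot be solved in polylogarithmic space.
\end{thm}

\begin{proof}
We have $1\le G(x)<2$ for $x\ge1$, so~\eqref{eq:t1} is vacuous with $N_0=2$. On $[x/2,\infty)$, the function varies by at most $2^{-\lfloor\sqrt{\log(x/2)}\rfloor}$. For any fixed $k$ and all large $x$, this is less than $1/\log^kx$. Hence $\pi_\gamma(x)\ge x/2$ whenever $\gamma>1/\log^kx$, which gives~\eqref{eq:t2}.

Now let $x=2^{j^2}$ and $n=N=2^{2^{j+1}}\ge x$, where $j\ge1$. Then $G(x-1)=G(x)-2^{-j}<(1-2^{-j-1})G(x)$, so~\eqref{eq:smooth} fails with $L=x$ and $\epsilon=2^{-j}$. By Lemma~\ref{lem:lb}, error $2^{-j-2}=1/\log(nN)$ requires $\Omega(2^{j^2})$ bits. As $j$ grows, this exceeds every fixed power of $\log(nN)=2^{j+2}$.
\end{proof}

\section{An Algorithm for Frequency Counts}\label{sec:alg}

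Nothing in this section refers to $G$. Given $\eta\in(0,1)$ and $\delta\in(0,1/2]$, let
\[
\ell=\lfloor\log N\rfloor+1,\qquad K=\Bigl\lceil\frac6\eta\ln\frac{6N^3}{\delta}\Bigr\rceil,\qquad B=\Bigl\lceil\frac{128K}{\eta^4}\Bigr\rceil .
\]
We run one copy of Algorithm~\ref{alg:sc} for each of the $\ell$ \emph{rates} $p=1,\frac12,\ldots,2^{1-\ell}$. A copy keeps a list of records (element, timestamp, counter) in order of creation. The \emph{level} of a counter $c\ge1$ is $\lfloor\log c\rfloor$.

\begin{algorithm}[ht]
\DontPrintSemicolon
At the start of each time step, delete the records whose timestamps have expired.\;
\For{each arriving element $a$}{
With probability $p$, using a fresh coin, append the record $(a,\text{current time},0)$.\;
Add $1$ to the counter of every record whose element is $a$.\;
At each level, delete all but the $B$ newest records.\;
}
\caption{Sample-and-Count$(p)$}\label{alg:sc}
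\end{algorithm}

Counters never exceed $N$, so there are at most $\ell$ levels. Between arrivals, the copies together hold at most $\ell^2B$ records.

For $x\in[N]$, let $h_x=\lfloor\eta x\rfloor+1$, so that $\eta x<h_x\le x$. Let $X_{p,x}$ be the number of records in the copy with rate $p$ whose counter lies in $[x,x+h_x)$. Our estimate of the number of elements of frequency at least $x$ is
\begin{equation}\label{eq:est}
\widehat T_x=\max_p\ \frac{X_{p,x}-(1-p)K}{p\,h_x}.
\end{equation}
Deletions only lower $X_{p,x}$, and the term $(1-p)K$ offsets sampling noise. So no rate will overestimate by much, and we will need only one rate to be accurate.

For the analysis, fix a window and write its elements in order of arrival as $a_1,\ldots,a_w$, where $w\le N$. For positions $s\le t$, let
\[
c_t(s)=|\{u: s\le u\le t,\ a_u=a_s\}|,\qquad c(s)=c_w(s).
\]
A record created at position $s$ has counter $c_t(s)$ once $a_t$ has been counted, if it is still present. For fixed $t$, the positions $s\le t$ that hold a given element have \emph{distinct} counts $c_t(s)$. In particular, the positions of element $i$ have final counts $c(s)=1,\ldots,m_i$. Define
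\[
A_x=\{s:x\le c(s)<x+h_x\},\quad T_x=\frac{|A_x|}{h_x},\quad n_x=|\{i:m_i\ge x\}|,\quad Q_x=\sum_i\min\Bigl\{1,\frac{m_i}x\Bigr\}^2 .
\]
Only elements with $m_i\ge x$ have positions in $A_x$, and each has at most $h_x$ of them. Hence $T_x\le n_x\le Q_x$.

The \emph{rivals} of $s$ at $t$ are the later positions on the same level:
\[
V(s,t)=\{u:s<u\le t,\ \lfloor\log c_t(u)\rfloor=\lfloor\log c_t(s)\rfloor\}.
\]
Let $\lambda(s)=\max_{s\le t\le w}|V(s,t)|$. These quantities depend only on the window, and not on the coins. The following lemma is the key step.

\begin{lem}\label{lem:rivals}
Let $i\in[n]$, let $r\ge1$, and let $P=\{s:a_s=i,\ c(s)\le r\}$. Then
\[
\sum_{s\in P}\lambda(s)\le4\sum_{j=1}^n\min\{m_j,r\}^2 .
\]
\end{lem}

\begin{proof}
Let $y$ range over the powers of two $1,2,4,\ldots$ that are at most $r$. For $s\in P$, consider the interval $I(s,y)=\{t:s\le t\le w,\ c_t(s)<2y\}$. Say that element $j$ \emph{crowds} $s$ at scale $y$ if $j$ occurs at least $y$ times in $I(s,y)$.

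Given $t\ge s$, choose $y$ with $y\le c_t(s)<2y$. Since counts are distinct, at most $y$ positions of $V(s,t)$ hold element $j$. If there is such a position $u$, then $j$ occurs at least $y$ times in $[u,t]\subseteq I(s,y)$, so $j$ crowds $s$ at scale $y$. Therefore, if $d(j,y)$ is the number of $s\in P$ that $j$ crowds at scale $y$, we have
\[
\sum_{s\in P}\lambda(s)\le\sum_j\sum_y y\,d(j,y).
\]

Again since counts are distinct, each position lies in fewer than $2y$ of the intervals $I(s,y)$, $s\in P$. Counting the occurrences of $j$ in these intervals gives $y\,d(j,y)\le2y\,m_j$. Also $d(j,y)\le|P|\le r$, and so $d(j,y)\le2\min\{m_j,r\}$. Finally, $d(j,y)=0$ unless $y\le\min\{m_j,r\}$, and these powers of two sum to at most $2\min\{m_j,r\}$. Multiplying the last two bounds gives the lemma.
\end{proof}

We use the Chernoff bound in the following form~\cite[Theorem~2.1]{JLR00}: if $X$ is binomial with mean $\mu$ and $d>0$, then $\Pr(|X-\mu|\ge d)\le2\exp(-d^2/(2\mu+d))$.

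\begin{lem}\label{lem:counts}
With probability at least $1-\delta$, we have $|\widehat T_x-T_x|\le4\eta Q_x$ for all $x\in[N]$.
\end{lem}

\begin{proof}
Let $S_p$ be the set of window positions sampled at rate $p$. Call $s$ \emph{safe} at rate $p$ if $\lambda(s)<B/(4p)$, and let $A_{x,p}$ be the set of such positions in $A_x$. We claim that, with probability at least $1-\delta$,
\begin{equation}\label{eq:conc}
\bigl|\,|A\cap S_p|-p|A|\,\bigr|\le\eta p|A|+(1-p)K
\end{equation}
for every rate $p$ and every set $A$ of the form $V(s,t)$, $A_x$ or $A_{x,p}$. This is trivial for $p=1$. For $p\le\frac12$, let $\mu=p|A|$ and let $d$ be the right-hand side. Then $d\ge K/2$ and $2\mu+d\le3d/\eta$, so~\eqref{eq:conc} fails with probability at most $2e^{-\eta K/6}\le\delta/(3N^3)$. There are at most $N$ rates and at most $3N^2$ sets for each, which proves the claim. The rest of the argument is deterministic.

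If $s$ is safe, then~\eqref{eq:conc} gives $|V(s,t)\cap S_p|\le2p\lambda(s)+K<B$ for all $t\ge s$. Line~5 deletes the record of $s$ only when $B$ of its rivals have records. Thus every safe sampled position keeps its record, and
\begin{equation}\label{eq:sandwich}
|A_{x,p}\cap S_p|\le X_{p,x}\le|A_x\cap S_p| .
\end{equation}
By~\eqref{eq:conc} and the upper bound in~\eqref{eq:sandwich}, we have $\widehat T_x\le(1+\eta)T_x\le T_x+\eta Q_x$.

For the lower bound, let $p$ be the largest rate with $\eta p\,h_xn_x\le2K$. It exists because $h_xn_x\le xn_x\le N<2^\ell$. Either $p=1$ or $\eta p\,h_xn_x>K$, and in both cases $(1-p)K\le\eta p\,h_xn_x$. Using~\eqref{eq:est}, \eqref{eq:conc}, \eqref{eq:sandwich} and $|A_{x,p}|\le h_xn_x$, we get
\[
\widehat T_x\ \ge\ \frac{(1-\eta)p|A_{x,p}|-2(1-p)K}{p\,h_x}\ \ge\ \frac{|A_{x,p}|}{h_x}-3\eta n_x\ \ge\ T_x-\frac{|A_x\setminus A_{x,p}|}{h_x}-3\eta Q_x .
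\]
It remains to count the unsafe positions. The positions in $A_x$ hold $n_x$ different elements and have $c(s)\le2x$. Applying Lemma~\ref{lem:rivals} to each of these elements with $r=2x$ gives $\sum_{s\in A_x}\lambda(s)\le16\,n_xx^2Q_x$. Every unsafe position contributes at least $B/(4p)$ to this sum. Hence
\[
\frac{|A_x\setminus A_{x,p}|}{h_x}\ \le\ \frac{64\,p\,h_xn_x}{B}\Bigl(\frac x{h_x}\Bigr)^2Q_x\ \le\ \frac{128K}{B\eta^3}\,Q_x\ \le\ \eta Q_x. \qedhere
\]
\end{proof}

\section{Universality}\label{sec:univ}

\paragraph{Universal Algorithm:} Run the algorithm of Section~\ref{sec:alg} with $\eta=\epsilon/(40L\ell)$.

\paragraph{Answering a Query:} Given $G$, let $g_x=G(x)-G(x-1)\ge0$ and output $\sum_{x=1}^Ng_x\widehat T_x$. The $N$ terms are computed from the records one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The number of records is $O(\ell^2B)=O(\ell^2\eta^{-5}\log(N/\delta))$, as claimed. Assume the conclusion of Lemma~\ref{lem:counts}, which does not involve $G$. Let $G$ be any $(L,\epsilon)$-regular function, and let $F=\sum_iG(m_i)$.

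An element of frequency $m\ge1$ contributes between $0$ and $1$ to $T_x$. It contributes $0$ if $x>m$. It contributes $1$ if $x\le m-\lfloor\eta m\rfloor$, since then $x+h_x-1\le m$. By telescoping, its contribution to $\sum_xg_xT_x$ lies between $G(m-\lfloor\eta m\rfloor)$ and $G(m)$. Since $\eta\le1/L$, condition~\eqref{eq:smooth} gives
\[
(1-\epsilon/2)F\le\sum_{x=1}^Ng_xT_x\le F .
\]

The same element contributes $\sum_xg_x\min\{1,m/x\}^2$ to $\sum_xg_xQ_x$. The terms with $x\le m$ sum to $G(m)$. The others fall into at most $\ell$ ranges $2^jm<x\le2^{j+1}m$ with $j\ge0$. By~\eqref{eq:growth}, such a range contributes at most $4^{-j}G(\min\{N,2^{j+1}m\})\le4L\,G(m)$. Thus $\sum_xg_xQ_x\le5L\ell F$, and
\[
\Bigl|\sum_{x=1}^Ng_x\widehat T_x-\sum_{x=1}^Ng_xT_x\Bigr|\le4\eta\cdot5L\ell F=\frac\epsilon2F .
\]
The two displays show that the output is a $(1\pm\epsilon)$-approximation of $F$.
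\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:regular} with $L=\lceil\log^{C+1}(nN)\rceil$ and $\delta=0.3$. The space is polylogarithmic, so we need only check that $G$ is $(L,\epsilon)$-regular when $nN$ is large.

For~\eqref{eq:growth}, let $1\le y\le x\le N$ and $R=G(x)/G(y)$. Take $N_0$ from~\eqref{eq:t1} with $k=1$, and enlarge it so that $N_0\ge4$ and $\log^Cz\le\sqrt z$ for all $z\ge N_0$. If $R\le N_0$, then $R\le L$ for large $nN$, and we are done. Otherwise,~\eqref{eq:t1} with $\gamma=\frac12$, together with $\pi_\gamma(x)\le x$, gives
\[
R\le(x/y)^2\log^C(Rx).
\]
In particular $Rx\le x^3\sqrt{Rx}$, so $Rx\le x^6\le N^6$. Substituting this back, $R\le(6\log N)^C(x/y)^2\le L(x/y)^2$ for large $nN$.

Condition~\eqref{eq:smooth} is trivial for $x<L$, so let $L\le x\le N$. Under~(a), we have $\lfloor x/L\rfloor<x/\log^C(nN)\le\pi_{\epsilon/2}(x)$, and~\eqref{eq:smooth} follows from the definition of the local jump. Under~(b), every $x\ge\log(nN)$ satisfies $\epsilon/2>1/\log^{k+1}x$ once $\log\log(nN)>2$. So~\eqref{eq:t2}, with $k+1$ in place of $k$, implies~(a) for large $nN$. Under~(c), a failure of~\eqref{eq:smooth} would force the given algorithm to use $\Omega(\log^{C+1}(nN))$ bits by Lemma~\ref{lem:lb}, which is impossible for large $nN$.
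\end{proof}

\end{document}
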